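\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\def\bD{\mathbf{D}}\def\Dbc{\mathbf{D}^{\mathrm{b}}_{\mathrm{c}}}\def\bbD{\mathbb{D}}
\def\RGc{\mathbb{R}\Gamma_c}\def\bu{\mathbf{1}}
\def\cA{\mathscr{A}}\def\cE{\mathscr{E}}\def\cF{\mathscr{F}}\def\cG{\mathscr{G}}
\def\cH{\mathscr{H}}\def\cK{\mathscr{K}}\def\cL{\mathscr{L}}\def\cM{\mathscr{M}}
\def\cO{\mathscr{O}}\def\cP{\mathscr{P}}\def\cR{\mathscr{R}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\bA{\mathbb{A}}
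\def\Gm{\mathbb{G}_{\mathrm{m}}}\def\Ga{\mathbb{G}_{\mathrm{a}}}
\def\Bun{\mathrm{Bun}}\def\Crit{\mathrm{Crit}}\def\Nilp{\mathrm{Nilp}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Sp{\mathrm{Sp}}\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}\def\Map{\mathrm{Map}}\def\Mod{\mathrm{Mod}}\def\Aut{\mathrm{Aut}}
\def\Ind{\mathrm{Ind}}\def\ind{\mathrm{ind}}\def\HL{\mathrm{HL}}
\def\id{\mathrm{id}}\def\pr{\mathrm{pr}}\def\pt{\mathrm{pt}}
\def\B{\mathrm{B}}\def\T{\mathrm{T}}\def\rH{\mathrm{H}}\def\sfP{\mathsf{P}}
\def\g{\mathfrak{g}}\def\fh{\mathfrak{h}}\def\fu{\mathfrak{u}}\def\fm{\mathfrak{m}}
\def\red{/\!/}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Constructible period sheaves via hyperbolic localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khan, Kinjo, Park and Safronov constructed period sheaves of Hamiltonian spaces after projection to the category of sheaves with nilpotent singular support. We remove the projection. For every oriented affine Hamiltonian variety and every curve of genus different from one, their period functional is represented on all sheaves by a unique constructible complex. In genus one this holds when the invariant functions have nonnegative weights, as they do for hyperspherical varieties. Neither this condition nor affineness can be dropped. In genus at least two the resulting sheaves compose under Hamiltonian reduction. They recover the sheaves of Ben-Zvi, Sakellaridis and Venkatesh for hyperspherical varieties with a distinguished polarization, and Lysenko's theta sheaf for symplectic representations.
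\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Period sheaves}

Let $G$ be a connected complex reductive group, and let $\Sigma$ be a connected smooth projective curve of genus $g$ with a fixed square root $K_\Sigma^{1/2}$. A \defterm{Hamiltonian $G$-variety} is a smooth symplectic variety $M$ with a $G\times\Gm$-action for which the symplectic form is $G$-invariant and has $\Gm$-weight $2$. Relative Langlands duality \cite{BZSV} calls for a period sheaf on $\Bun_G$ attached to $M$. In \cite{BZSV} this sheaf is defined for twisted cotangent bundles.

Khan, Kinjo, Park and Safronov \cite{KKPS2} found an approach which needs no polarization. Let $\Bun_G^M$ be the derived stack of $K_\Sigma^{1/2}$-twisted maps $\Sigma\to[M/G]$. They show that $\pi\colon\Bun_G^M\to\Bun_G$ has a relative exact $(-1)$-shifted symplectic structure. We call $M$ \defterm{oriented} if an orientation of this structure has been chosen. An anomaly trivialization provides one \cite[Section 5.2]{KKPS2}. The perverse pullback $\pi^\varphi$ of \cite{KKPS1} then gives a functional on ind-constructible complexes,
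\[\Phi_M\colon\bD(\Bun_G)\longrightarrow\Mod_R,\qquad \Phi_M(\cF)=\RGc(\Bun_G^M,\pi^\varphi\cF).\]
They restrict $\Phi_M$ to the subcategory $\bD_\Nilp(\Bun_G)$ and use the self-duality of that subcategory. For $G=G_1\times G_2$ this yields the induction functor
\[\ind_M\colon\bD_\Nilp(\Bun_{G_1})\longrightarrow\bD_\Nilp(\Bun_{G_2})\]
of \cite[Theorem C]{KKPS2}. In the cotangent and Whittaker cases it recovers the image of the period sheaf under the projector $\sfP\colon\bD\to\bD_\Nilp$.

The period sheaf itself should be, up to a shift, a \defterm{kernel} of $\Phi_M$. By this we mean an object $\cK\in\bD(\Bun_G)$ such that $\Phi_M\cong\RGc(\Bun_G,\cK\otimes-)$ on the whole category. Our first result concerns its existence.

\begin{maintheorem}[Theorem \ref{thm:existence}, Proposition \ref{prop:genuszero} and Example \ref{ex:nokernel}]\label{main:A}
Let $M$ be an oriented affine Hamiltonian $G$-variety. If $g=1$, assume that $\C[M]^G$ has only nonnegative weights. Then $\Phi_M$ has a kernel $\cK_M$, which is constructible and unique up to isomorphism.

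A kernel need not exist if the condition in genus one is omitted, or if $g\geq1$ and $M$ is only quasi-affine.
\end{maintheorem}

By their structure theorem, hyperspherical varieties satisfy the weight condition \cite[Section 3]{BZSV}, so the theorem applies to them in every genus. Put $d_G=\dim\Bun_G$ and define the \defterm{period sheaf} by $\cP_M=\cK_M[d_G]$. For $G=G_1\times G_2$ we obtain a functor
\[\Ind_M\colon\bD(\Bun_{G_1})\longrightarrow\bD(\Bun_{G_2}),\qquad \Ind_M(\cF)=\pr_{2,!}(\cK_M\otimes\pr_1^*\cF)[d_{G_2}].\]
Applying $\sfP$ does not change the pairing with an object of $\bD_\Nilp$ \cite[Proposition 3.4.6]{AGKRRV}. Hence $\ind_M$ is the restriction of $\sfP\circ\Ind_M$.

\subsection*{Composition}

One expects Hamiltonian reduction to correspond to composition of functors. This is false for the functors $\ind_M$, already for $\Gm$ (Example \ref{ex:nocomposition}). It becomes true once the projector is removed.

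\begin{maintheorem}[Section \ref{sect:composition}]\label{main:B}
Let $g\geq2$. For oriented affine Hamiltonian varieties, with the induced orientations, the following hold.
\begin{enumerate}
\item $\cK_{M_1\times M_2}\cong\cK_{M_1}\boxtimes\cK_{M_2}$.
\item If $H\subset G$ is a connected reductive subgroup, the kernel of $M$ regarded as an $H$-variety is the $*$-pullback of $\cK_M$ to $\Bun_H$.
\item If $M$ is a Hamiltonian $G\times H$-variety and $p\colon\Bun_{G\times H}\to\Bun_G$ is the projection, then $p_!\cK_M[d_H]$ is a kernel for the derived Hamiltonian reduction $M\red H$.
\end{enumerate}
In particular, let $M_1$ and $M_2$ be such varieties for $G_1\times G_2$ and $G_2\times G_3$. If $G_2$ acts freely on the zero fiber of its moment map on $M_1\times M_2$, then
\[\Ind_{M_2}\circ\Ind_{M_1}\cong\Ind_{(M_1\times M_2)\red G_2}.\]
\end{maintheorem}

We make no claim about higher coherence of these isomorphisms.

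\subsection*{Whittaker inductions and the theta sheaf}

For an untwisted cotangent bundle, the dimensional reduction theorem \cite[Theorem B]{KKPS2} already shows that the sheaf of \cite{BZSV} gives a kernel. We treat two further cases.

\begin{maintheorem}[Theorems \ref{thm:whittaker} and \ref{thm:theta}]\label{main:C}
Let $g$ be arbitrary.
\begin{enumerate}
\item Let $M$ be a hyperspherical variety with a distinguished polarization, or more generally a twisted cotangent bundle as in Section \ref{sect:whittaker}, with its canonical orientation. Then $\cP_M$ is the normalized period sheaf of \cite{BZSV}.
\item Let $M$ be an oriented symplectic representation. Then $\cP_M$ is the pullback of Lysenko's theta sheaf \cite{Lys}, shifted by $d_G-d_{\Sp(M)}$.
\end{enumerate}
\end{maintheorem}

For the principal Whittaker space, (1) was proved after applying $\sfP$ in \cite[Section 5.5]{KKPS2}. Part (2) confirms, before projection, the expectation stated at the end of that paper.

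\subsection*{Method and related work}

For $g\geq2$ an invariant function of negative weight vanishes along every twisted map. We use this to stratify $\Bun_G^M$ by attracting sets of cocharacters which scale the symplectic form with positive weight. We then show that the cohomology of $\pi^\varphi\cF$ on such a set depends only on the restriction of $\cF$ to the corresponding attracting set in $\Bun_G$.

The second step combines Braden's theorem \cite{Bra} with the monodromy argument used for contracting actions in \cite[Section 4.1]{KKPS2}. For functions of weight zero, the compatibility of hyperbolic localization with nearby cycles is due to Richarz \cite{Ric}; see Descombes \cite{Des} for DT sheaves. Nadler and Taylor \cite{NT} used a hyperbolic action of nonzero weight to study the Whittaker functional on nilpotent sheaves, and Section \ref{sect:whittaker} borrows their auxiliary stack. That section is also close in spirit to the deformed dimensional reduction of \cite{DP}. Our stratification is induced by that of Kempf, Hesselink, Kirwan and Ness. It is modeled on the $\Theta$-stratifications of \cite{HL}, which Halpern-Leistner and Fernandez Herrero have developed for gauged maps. Recovering a kernel from the diagonal follows the treatment of kernels in \cite{AGKRRV}.

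\subsection*{Conventions}

The ground field is $\C$, and points are $\C$-points unless stated otherwise. The coefficient field $R$ is algebraically closed of characteristic zero. Stacks are algebraic, have affine diagonal, and are countable unions of open substacks of finite type. Sheaves on a derived stack live on its classical truncation. The categories $\Dbc\subset\bD$, the functors $\varphi_W$ and $\phi_W=\bigoplus_c\varphi_{W-c}$, and the shifted smooth pullback $q^\dag$ are those of \cite[Section 1.2]{KKPS2}. A base change of a morphism is often denoted by the same letter. A function $a$ has weight $m$ if $a(tx)=t^ma(x)$.

\section{Background}

\subsection{Perverse pullbacks}

A \defterm{symplectic fibration} is a morphism $\pi\colon X\to B$, locally of finite presentation, with an oriented relative exact $(-1)$-shifted symplectic structure. Its classical truncation has a relative d-critical structure $s$. For a morphism of schemes $Z\to T$ this means the following. If $Z$ is cut out by an ideal $I$ in a smooth $T$-scheme $U$, then $s$ is a section of $\cO_U/I^2$ whose relative differential vanishes on $Z$. \'Etale locally one can choose $U$ and a lift $W$ of $s$ such that $Z=\Crit_{U/T}(W)$. Such a pair $(U,W)$ is a \defterm{critical chart}.

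We use the following results of \cite{KKPS1} and \cite[Section 1.2 and Theorem A]{KKPS2}.

\begin{theorem}\label{thm:pp}
A symplectic fibration has a perverse pullback $\pi^\varphi\colon\bD(B)\to\bD(X)$. It preserves colimits, constructible complexes and perverse sheaves, and it has the following properties.
\begin{enumerate}
\item For a critical chart $(u\colon U\to B,W)$, the complex $\phi_Wu^\dag\cF$ is supported on $X$. Its twist by the $\mu_2$-torsor comparing the given orientation with that of the chart is $\pi^\varphi\cF$.
\item Let $\pi'$ be the base change of $\pi$ along $q\colon B'\to B$. If $q$ is a closed immersion, then $\pi^\varphi q_*\cong q_*\pi'^\varphi$. If $q$ is smooth, then $\pi'^\varphi q^\dag\cong q^\dag\pi^\varphi$. The latter isomorphism is compatible with composition, and in charts it is smooth base change for vanishing cycles.
\item Perverse pullbacks commute with external products.
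\item Let $\bar\pi\colon p_*X\to S$ be the symplectic pushforward along $p\colon B\to S$, and let $\iota\colon p_*X\to X$ be the natural map. If $p$ is smooth, then $\iota$ is a closed immersion and $\pi^\varphi p^\dag\cong\iota_*\bar\pi^\varphi$. If $p$ is a closed immersion, then $\iota$ is smooth and $\bar\pi^\varphi p_*\cong\iota^\dag\pi^\varphi$.
\item If $B$ is smooth, then $\pi^\varphi\bu$ is supported on the zero locus of the moment map $X\to\T^*B$.
\end{enumerate}
\end{theorem}

For smooth $q$, property (2) gives by adjunction a transformation
\begin{equation}\label{eq:mate}
\theta_q\colon q_!\pi'^\varphi\longrightarrow\pi^\varphi q_!,
\end{equation}
compatible with composition. In charts it is the usual exchange map for vanishing cycles. By proper base change it is invertible when $q$ is projective. By the K\"unneth formula it is invertible on objects $q^!\cF$ when $q$ is a $\GL_k$-torsor.

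A \defterm{quotient stack} is a stack $[T/\GL_k]$, where $T$ is quasi-projective and the action is linearized. A stack is \defterm{locally a quotient} if its quasi-compact open substacks are quotient stacks. Level structures show that $\Bun_G$ has this property \cite[Section 3]{Var}. If $S'$ is smooth, every morphism $S'\to S=[T/\GL_k]$ factors as
\begin{equation}\label{eq:factor}
S'\longrightarrow S'\times_{\B\GL_k}S\longrightarrow S,
\end{equation}
a closed immersion followed by a smooth morphism.

\subsection{Kernels}

An object of $\bD(B)$ whose stalks all vanish is zero. Indeed, on a scheme of finite type constructible sheaves are Noetherian and have bounded $\mathrm{Ext}$-dimension.

\begin{lemma}\label{lem:glue}
If $\cF,\cG\in\Dbc(B)$ are isomorphic on every quasi-compact open substack, then they are isomorphic.
\end{lemma}
\begin{proof}
Exhaust $B$ by quasi-compact opens $B_1\subset B_2\subset\cdots$. The set $I_n$ of homotopy classes of isomorphisms over $B_n$ is a torsor under the unit group of the finite-dimensional algebra $E_n=\rH^0\mathrm{End}(\cF|_{B_n})$. Units lift along surjections of finite-dimensional algebras. So the image of $E_m^\times$ in $E_n^\times$ is the unit group of the image of $E_m$, and it stabilizes as $m$ grows. The images of the $I_m$ in $I_n$ are nested orbits of these groups, so they stabilize as well. Thus $\lim I_n$ is nonempty. By the Milnor sequence, any of its elements lifts to a morphism $\cF\to\cG$, which is invertible.
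\end{proof}

\begin{proposition}\label{prop:kernel}
Let $\Phi\colon\bD(B)\to\Mod_R$ be $R$-linear and preserve colimits, and let $\cK\in\Dbc(B)$. Suppose that for each quasi-compact open $j\colon S\to B$ there is an isomorphism
\[\Phi(j_!\cF)\cong\RGc(S,\cK\otimes\cF),\]
natural in $\cF\in\Dbc(S)$. Then $\cK$ is a kernel of $\Phi$, and every kernel of $\Phi$ is isomorphic to $\cK$.
\end{proposition}
\begin{proof}
The category $\bD(B)$ is compactly generated by the constructible complexes $u_!\cF$, where $u\colon T\to B$ is smooth, $T$ is affine and $\cF\in\Dbc(T)$. The same holds for $S$. Let $\cR$ be the value at $R$ of the right adjoint of $\Phi$. For constructible $\cF$ on $S$ we have
\[\Hom(\cF,\cR|_S)\cong\Phi(j_!\cF)^\vee\cong\Hom(\cF,\bbD\cK|_S).\]
Hence $\cR|_S\cong\bbD\cK|_S$, and Lemma \ref{lem:glue} gives $\cR\cong\bbD\cK$. So $\Phi$ and $\RGc(B,\cK\otimes-)$ have isomorphic linear duals. The second functor sends $u_!\cF$ to the perfect complex $\RGc(T,u^*\cK\otimes\cF)$. Dualizing again, the two functors agree on compact objects, and hence everywhere.

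If $\cK'$ is another kernel, then $\bbD\cK'\cong\cR\cong\bbD\cK$. The adjoint morphism $\cK'\to\bbD\bbD\cK=\cK$ becomes invertible after applying $\bbD$. The dual of the stalk $\cK'_b$ is $\Hom(b_!\bu,\bbD\cK')$, so this morphism is invertible on all stalks.
\end{proof}

\section{Hyperbolic localization and perverse pullbacks}

In this section we prove the vanishing statement on which the rest of the paper depends.

\subsection{Vanishing cycles}

Let $U$ be an affine scheme of finite type with a $\Gm$-action. Let $U^0$ be the fixed locus, and let $U^+$ and $U^-$ be the closed subschemes of points having a limit as $t\to0$ and as $t\to\infty$. We have inclusions $e^\pm\colon U^\pm\to U$ and limit maps $r^\pm\colon U^\pm\to U^0$. For $z\in U^0$ put $U_z^+=(r^+)^{-1}(z)$.

\begin{lemma}\label{lem:hyperbolic}
Let $W$ be a function on $U$ of weight $m\geq0$, let $\cF\in\Dbc(U)$ be equivariant, and let $z\in U^0$.
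\begin{enumerate}
\item Suppose that $m>0$ and $\cF|_{U_z^+}=0$, or that $m=0$ and $\cF|_{U^+}=0$. Then $\RGc(U_z^+,\phi_W\cF)=0$.
\item If $m>0$, then $\RGc(U_z^+,\phi_W\cF)\cong\RGc(U_z^+\cap\{\Re W\geq0\},\cF)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After an equivariant closed embedding we may assume that $U$ is a representation. Put $\HL=r^+_!(e^+)^*$, so that $\HL(\cG)_z=\RGc(U_z^+,\cG)$. Braden's theorem \cite{Bra} gives
\[\HL(\cG)\cong r^-_*(e^-)^!\cG\]
whenever the pullback of $\cG$ along the action map is $\cL\boxtimes\cG$ for a local system $\cL$ on $\Gm$.

If $m>0$, equivariance gives $\varphi_{W-c}\cF=0$ for $c\neq0$. If $m=0$, we may replace $W$ by $W-c$. So it suffices to treat $\varphi_W$. Let $i$ and $j$ be the inclusions of $\{W=0\}$ and $\{W\neq0\}$. For $a\in R^\times$ put $\cF_a=j^*\cF\otimes W^*\cL_a$, where $\cL_a$ has rank one and monodromy $a$. Braden's theorem applies to $\cF_a$ and to $j_*\cF_a$.

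We claim that $\HL(j_*\cF_a)=0$. If $m>0$, then $W$ vanishes on $U^-$, so $(e^-)^!j_*=0$. If $m=0$, then $W|_{U^-}$ is pulled back from $U^0$. Base change and Braden's theorem then give $\HL(j_*\cF_a)\cong j_*\HL(\cF_a)$, which is zero by assumption.

In both cases the assumption also gives $\HL(j_!\cF_a)_z=0$. Hence $\HL(i_*i^*j_*\cF_a)_z=0$. Now $i^*j_*\cF_a$ is the fiber of $a\mathsf T-1$ on the nearby cycles $\psi_W\cF$, where $\mathsf T$ is the monodromy. So the automorphism $\mathsf T$ has no eigenvalue on the finite-dimensional cohomology of $\HL(i_*\psi_W\cF)_z$, and this complex is zero. Since also $\HL(i_*i^*\cF)_z=0$, the triangle $i^*\to\psi_W\to\varphi_W[1]$ proves (1).

(2) By (1) we may replace $\cF$ by its restriction to the closed invariant subscheme $U_z^+$. The action there is contracting, and the formula is the comparison between vanishing cycles and the real exponential sheaf in \cite[Section 3.2]{KKPS2}.
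\end{proof}

\begin{lemma}\label{lem:chart}
Let $Z\to T$ be an equivariant morphism of affine $\Gm$-schemes of finite type, with a relative d-critical structure $s$ of weight $m$. Every fixed point $z\in Z$ has an invariant neighborhood with an equivariant affine critical chart $(U,W)$ in which $W$ has weight $m$.
\end{lemma}
\begin{proof}
Embed $Z$ equivariantly into $T\times V$ for a representation $V$. Choose homogeneous equations of $Z$ whose relative differentials at $z$ form a basis of the annihilator of $\T_z(Z/T)$. Near $z$ they cut out an invariant smooth $T$-scheme $U\supset Z$. It is minimal at $z$, meaning that $\T_z(U/T)=\T_z(Z/T)$. We may take $U$ affine. Let $I$ be the ideal of $Z$, and lift $s$ to a function $W$ of weight $m$. The relative partial derivatives of $W$ generate an invariant ideal $J\subset I$. It remains to prove that $J=I$ at $z$.

Take any critical chart $(U',W')$ at $z$. Choose relative coordinates $(x,y)$ such that the $x$-directions span the kernel of the relative Hessian at $z$. Restricting to $\{\partial_yW'=0\}$ gives a critical chart which is minimal at $z$, so assume that $U'$ is minimal. By formal smoothness, the completions of $U$ and $U'$ at $z$ are isomorphic over $T$, compatibly with the embeddings of $Z$. Under this isomorphism $W-W'\in I^2$. By minimality, relative derivatives send $I$ into $\fm_z$, and hence $I^2$ into $\fm_zI$. Thus $J+\fm_zI=I$, and Nakayama's lemma applies.
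\end{proof}

\subsection{Attractors}

Let $X$ be a stack with a $\Gm$-action, and let $X_{(n)}$ denote $X$ with the $n$-th power of the action. Put
\[X^+=\coprod_{n\geq0}\Map^{\Gm}(\bA^1,X_{(n)}),\qquad X^0=\coprod_{n\geq0}\Map^{\Gm}(\pt,X_{(n)}).\]
Evaluation at $1$ and restriction to $0$ give $e\colon X^+\to X$ and $r\colon X^+\to X^0$. A point $z$ in the $n$-th part of $X^0$ is a \defterm{graded point of degree $n$}. Its \defterm{attractor} is $A_z=r^{-1}(z)$. Sheaves are restricted to $A_z$ by $e^*$.

Suppose that $X=[Z/\Gamma]$, where $\Gamma$ is connected reductive and $\Gamma\times\Gm$ acts on a scheme $Z$. For a cocharacter $\nu$ of $\Gamma$, let $P_\nu=L_\nu U_\nu$ be the parabolic subgroup on whose Lie algebra $\nu$ has nonnegative weights. Applying \cite[Section 1.4]{HL} to $[Z/(\Gamma\times\Gm)]$ gives
\begin{equation}\label{eq:attractor}
X^+=\coprod_\lambda[Z^{\lambda,+}/P_\nu],\qquad X^0=\coprod_\lambda[Z^\lambda/L_\nu],\qquad A_z=[Z_z^{\lambda,+}/U_\nu].
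\end{equation}
Here $\lambda=(\nu,n)$ runs over conjugacy classes of cocharacters of $\Gamma\times\Gm$ with $n\geq0$, and $Z^\lambda$ and $Z^{\lambda,+}$ are the fixed and attracting loci of $\lambda$. Dividing by the unipotent group $U_\nu$ only shifts compactly supported cohomology.

\begin{definition}
A symplectic fibration $\pi\colon X\to B$ is \defterm{graded} if $B$ is locally a quotient, $\pi$ is affine, and $X$ has a $\Gm$-action over $B$ which scales the exact symplectic structure with weight $2$. We give $B$ the trivial action.
\end{definition}

For affine $M$ the fibration $\Bun_G^M\to\Bun_G$ is graded, because its structure is obtained by transgression from the Liouville form of $M$, which has weight $2$.

\begin{proposition}\label{prop:vanishing}
Let $\pi\colon X\to B$ be a graded symplectic fibration, $\cF\in\Dbc(B)$, and $z$ a graded point of $X$. Then $\RGc(A_z,\pi^\varphi\cF)=0$ in each of the following cases:
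\begin{enumerate}
\item $z$ has positive degree and $\cF$ vanishes on $A_{\pi(z)}$;
\item $z$ has degree zero and $\cF$ vanishes on $A_b$ for all $b$ in the connected component of $\pi(z)$ in $B^0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The attractor of a point maps into every invariant open neighborhood of that point. So we may assume that $B=[T/\GL_k]$ and $X=[Z/\GL_k]$, and represent $z$ by a fixed point of $\lambda=(\nu,n)$. Replace $T$ by a $\lambda$-invariant affine neighborhood of $\pi(z)$, chosen in case (2) to have connected fixed locus. The d-critical structure of $Z\to T$ is $\GL_k$-invariant, so it has weight $2n$ for $\lambda$. Let $(u\colon U\to T,W)$ be the chart of Lemma \ref{lem:chart}.

The orientation torsor is trivial on the contractible space $Z_z^+=Z\cap U_z^+$. By Theorem \ref{thm:pp}(1) and \eqref{eq:attractor}, the complex in question is therefore a shift of $\RGc(U_z^+,\phi_Wu^\dag\cF)$. The map $u$ sends $U_z^+$ to $T_{\pi(z)}^+$ and $U^+$ to $T^+$, so Lemma \ref{lem:hyperbolic}(1) applies.
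\end{proof}

\section{Instability of twisted maps}

In this section we decompose stacks of twisted maps into attractors of positive degree.

For a $G\times\Gm$-variety $N$, let $\Bun_G^N$ classify a $G$-bundle $\cE$ together with a section of the $N$-bundle associated with $(\cE,K_\Sigma^{1/2})$. A $G$-invariant function of weight $m$ sends such a section to a section of $K_\Sigma^{m/2}$. Consider the condition
\begin{equation}\label{eq:star}
N\text{ is affine, and either }g\geq2\text{ or }\C[N]^G\text{ has only nonnegative weights.}\tag{$*$}
\end{equation}
Mapping stacks commute with each other, so \eqref{eq:attractor} applied to $[N/G]$ gives
\begin{equation}\label{eq:bunattractor}
(\Bun_G^N)^+=\coprod_\lambda\Bun_{P_\nu}^{N^{\lambda,+}},\qquad(\Bun_G^N)^0=\coprod_\lambda\Bun_{L_\nu}^{N^\lambda}.
\end{equation}
In particular, the attractors in $\Bun_G$ are the fibers of $\Bun_{P_\nu}\to\Bun_{L_\nu}$.

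Fix an integral Weyl-invariant positive definite form on the cocharacter lattice of $G$. It turns $\nu$ into a character $\nu^*$ of $L_\nu$. For an $L_\nu$-bundle or a $P_\nu$-bundle, let $\deg_\nu$ be the degree of the line bundle associated with $\nu^*$. Let $V_\nu$ be the irreducible representation of highest weight $\nu^*$. The highest weight line has stabilizer $P_\nu$, so a $P_\nu$-reduction of $\cE$ is determined by a line subbundle of $(V_\nu)_\cE$ of degree $\deg_\nu$. The theory of Quot schemes shows that for every $\delta$
\begin{equation}\label{eq:bounded}
\Bun_{P_\nu}^{\deg_\nu\geq\delta}\longrightarrow\Bun_G\quad\text{is schematic, separated and of finite type.}
\end{equation}

\begin{proposition}\label{prop:strata}
Assume \eqref{eq:star} and put $X=\Bun_G^N$. There are finitely many $\lambda=(\nu,n)$ with $n>0$, and open substacks $Z_\lambda\subset\Bun_{L_\nu}^{N^\lambda}$, with the following properties.
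\begin{enumerate}
\item On $Z_\lambda$ we have $n\deg_\nu\geq\|\nu\|^2(g-1)$.
\item For $\alpha=(\lambda,\delta)$ let $Z_\alpha\subset Z_\lambda$ be the locus $\deg_\nu=\delta$. Then $e$ is a finite universal homeomorphism from $r^{-1}(Z_\alpha)$ onto a locally closed substack $X_\alpha\subset X$, both taken with their reduced structures.
\item The $X_\alpha$ partition $X$. The nonempty ones can be well-ordered so that all unions $\bigcup_{\alpha'\leq\alpha}X_{\alpha'}$ are open.
\end{enumerate}
If $N=N'\times V$ for a representation $V$, the $Z_\lambda$ can be chosen invariant under scaling of $V$.
\end{proposition}
\begin{proof}
Embed $N$ in a representation of $G\times\Gm$, taken of the form $V'\oplus V$ for the last assertion. Let $\chi\colon G\times\Gm\to\Gm$ be the projection. The unstable locus for $\chi^{-1}$ is the common zero locus of the $G$-invariant functions of negative weight. By \eqref{eq:star} every section lands in it, since negative powers of $K_\Sigma^{1/2}$ have no sections when $g\geq2$.

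We recall the Hesselink stratification of this locus for the norm $\|\nu\|^2+n^2$; see \cite[Section 2]{Hos} and \cite[Sections 12--13]{Kir}. Its strata $N_{\lambda_1},\dots,N_{\lambda_l}$ are indexed by cocharacters with $n>0$, and each union $\bigcup_{j\geq i}N_{\lambda_j}$ is closed. Let $N^{\lambda,\mathrm{ss}}\subset N^\lambda$ be the open set where some semi-invariant function, whose character is a positive multiple of $n\nu^*-\|\nu\|^2\chi$, does not vanish. Let $Y_\lambda\subset N^{\lambda,+}$ be its preimage. Then $G\times^{P_\nu}Y_\lambda\to N_\lambda$ is an isomorphism.

Let $Z_\lambda$ consist of the sections which generically land in $N^{\lambda,\mathrm{ss}}$. This condition is invariant under scaling of $V$. For such a section, a semi-invariant gives a nonzero section of a line bundle whose degree is a positive multiple of $n\deg_\nu-\|\nu\|^2(g-1)$. This proves (1).

Let $X_\lambda\subset X$ consist of the sections which generically land in $N_\lambda$. The unions $\bigcup_{j\geq i}X_{\lambda_j}$ are closed. The stack $r^{-1}(Z_\lambda)$ classifies $P_\nu$-bundles with a section of $N^{\lambda,+}$ which generically lands in $Y_\lambda$. Take a point of $X_\lambda$ over any field. The isomorphism $N_\lambda\cong G\times^{P_\nu}Y_\lambda$ gives a unique such reduction at the generic point of the curve. It extends uniquely to the curve because $G/P_\nu$ is proper, and the section stays in the closed subscheme $N^{\lambda,+}$. Thus $e$ maps $r^{-1}(Z_\lambda)$ bijectively to $X_\lambda$ on points over every field. By (1) and \eqref{eq:bounded} this map is schematic, separated and of finite type. So $\deg_\nu$ defines a constructible function $\delta$ on each quasi-compact open of $X_\lambda$.

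Now take a point of $X_\lambda$ over a discrete valuation ring $A$. The reduction is defined on an open subset of $\Sigma_A$ which contains the generic points of both fibers. Since $\Sigma_A$ is a regular surface, the corresponding line subbundle extends to a saturated invertible subsheaf $\cL\subset(V_\nu)_\cE$. On the generic fiber, $\cL$ is the subbundle defining $\delta$. On the special fiber that subbundle is the saturation of the image of $\cL$. Hence $\delta$ can only increase under specialization. If it does not increase, then $\cL$ is a subbundle and the reduction extends over $\Sigma_A$.

The first conclusion shows that the loci $\{\delta\geq\delta_0\}$ are closed in $X_\lambda$. The second is the valuative criterion of properness for $r^{-1}(Z_\alpha)\to X_\alpha$, and (2) follows. By (1), the lexicographic order on the pairs $(\lambda_i,\delta)$ which occur is a well-ordering. It satisfies (3).
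\end{proof}

Consequently, for a stack $S$ and $\cG\in\bD(S\times X)$, the complex $\pr_{S,!}\cG$ has an exhaustive well-ordered filtration with graded pieces
\begin{equation}\label{eq:pieces}
\pr_{S,!}\bigl((r_!e^*\cG)|_{S\times Z_\alpha}\bigr),\qquad\text{where}\quad(r_!e^*\cG)_{(s,z)}=\RGc(\{s\}\times A_z,\cG).
\end{equation}

\section{Existence of period sheaves}

In this section we prove Theorem \ref{main:A}. Let $M$ be an oriented affine Hamiltonian $G$-variety, and put $B=\Bun_G$, $X=\Bun_G^M$ and $\Phi=\Phi_M$.

\subsection{The period functional in families}

For a stack $S$ let $\pi_S=\id_S\times\pi$, and define
\[\Phi_S=\pr_{S,!}\,\pi_S^\varphi\colon\bD(S\times B)\longrightarrow\bD(S).\]

\begin{proposition}\label{prop:families}
Suppose that $M$ satisfies \eqref{eq:star}.
\begin{enumerate}
\item If $\cF\in\bD(S\times B)$ vanishes on $\{s\}\times B$, then $\Phi_S(\cF)_s=0$.
\item Let $q\colon S'\to S$ be smooth, or a closed immersion, or a morphism from a smooth quotient stack to a stack which is locally a quotient. Then $q^*\Phi_S\cong\Phi_{S'}q^*$.
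\item If $S$ is a smooth quotient stack, then $\RGc(S,\Phi_S(-))\cong\Phi\circ\pr_{B,!}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (2) for smooth $q$ follows from Theorem \ref{thm:pp}(2). So in (1) we may assume that $S$ is an affine scheme. Then $\cF$ is a colimit of constructible complexes vanishing on $\{s\}\times B$, and we may assume that it is constructible. For $z\in Z_\alpha$, the attractor of $(s,z)$ in $S\times X$ is $\{s\}\times A_z$. The attractor of $(s,\pi(z))$ maps to $\{s\}\times B$. By Proposition \ref{prop:vanishing}(1), every piece \eqref{eq:pieces} for $\cG=\pi_S^\varphi\cF$ has zero stalk at $s$. This proves (1).

For a closed immersion $q$, part (1) and Theorem \ref{thm:pp}(2) give
\[q^*\Phi_S(\cF)\xrightarrow{\sim}q^*\Phi_S(q_*q^*\cF)\cong\Phi_{S'}(q^*\cF).\]
The last case of (2) follows from \eqref{eq:factor}.

For smooth $q\colon S'\to S$, the map \eqref{eq:mate} induces $\theta_q\colon q_!\Phi_{S'}\to\Phi_Sq_!$. This is invertible if $q$ is projective, and by (1) also if $q$ is an open immersion. Write $S=[T/\GL_k]$. The torsor $v\colon T\to S$ is open in a projective bundle over $S$, and $T$ is open in a smooth projective variety. So $\theta_v$ and $\theta_{T\to\pt}$ are invertible. It follows that $\theta_{S\to\pt}$ is invertible on the image of $v_!$. This image generates $\bD(S\times B)$ under colimits because $v^!$ is conservative, which proves (3).
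\end{proof}

For a morphism $u\colon S\to B$ put $\cG_u=(\id,u)_!\bu\in\Dbc(S\times B)$. It is the pullback of $\Delta_!\bu$ along $u\times\id$, where $\Delta$ is the diagonal of $B$. The next lemma does not need \eqref{eq:star}.

\begin{lemma}\label{lem:finite}
Let $S$ be an affine scheme of finite type, and let $X'\to X$ be a separated schematic morphism from a stack of finite type. Then $\pr_{S,!}\bigl((\pi_S^\varphi\cG_u)|_{S\times X'}\bigr)$ lies in $\Dbc(S)$.
\end{lemma}
\begin{proof}
Replace $B$ by a quasi-compact open $[T/\GL_k]$ containing the images of $S$ and $X'$, and let $v\colon T\to B$ be the torsor. Zariski locally on $S$ the map $u$ lifts to $T$. Then $\cG_u$ lies in the image of $v_!$, so it is a retract of $v_!v^!\cG_u$. By \eqref{eq:mate}, $\pi_S^\varphi\cG_u$ is a retract of $v_!v^!\pi_S^\varphi\cG_u$. Hence our complex is a retract of the $!$-pushforward of a constructible complex on $S\times(X'\times_BT)$. The latter is a separated scheme of finite type.
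\end{proof}

\subsection{Construction of the kernel}

\begin{theorem}\label{thm:existence}
If $M$ satisfies \eqref{eq:star}, then
\[\cK_M=\Phi_B(\Delta_!\bu)=\pr_{1,!}(\id\times\pi)^\varphi\Delta_!\bu\]
is constructible, and it is the unique kernel of $\Phi$.
\end{theorem}
\begin{proof}
Let $u\colon S\to B$ be smooth with $S$ affine, so that $u^*\cK_M=\Phi_S(\cG_u)$. Fix one of the finitely many $\lambda$ of Proposition \ref{prop:strata}. By \eqref{eq:bounded}, the $P_\nu$-reductions of members of the family $u$ which satisfy the bound in Proposition \ref{prop:strata}(1) form a scheme of finite type. Their Levi quotients lie in a quasi-compact open $O_\lambda\subset\Bun_{L_\nu}$. Let $Z'_\alpha\subset Z_\alpha$ be the preimage of $O_\lambda$. It is of finite type, and it is empty for all but finitely many $\alpha$.

If $z\in Z_\alpha\setminus Z'_\alpha$, no point of $A_{\pi(z)}$ has underlying $G$-bundle in the family $u$. So $\cG_u$ vanishes on $\{s\}\times A_{\pi(z)}$ for every $s$. By Proposition \ref{prop:vanishing}(1), we may replace $Z_\alpha$ by $Z'_\alpha$ in the pieces \eqref{eq:pieces} for $\pi_S^\varphi\cG_u$. Only finitely many pieces remain. The stacks $r^{-1}(Z'_\alpha)$ are of finite type, since $\Bun_{P_\nu}\to\Bun_{L_\nu}$ is of finite type. By Lemma \ref{lem:finite} each piece lies in $\Dbc(S)$. Thus $\cK_M$ is constructible.

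Next let $j\colon S\to B$ be a quasi-compact open with diagonal $\Delta_S$, and let $\cF\in\Dbc(S)$. The projection formula gives $j_!\cF\cong\pr_{B,!}\Delta_S^*(\cF\boxtimes\cG_j)$. Using Proposition \ref{prop:families}(3), Proposition \ref{prop:families}(2) and Theorem \ref{thm:pp}(3), in this order, we get
\begin{align*}
\Phi(j_!\cF)&\cong\RGc\bigl(S,\Phi_S\Delta_S^*(\cF\boxtimes\cG_j)\bigr)\\
&\cong\RGc\bigl(S,\Delta_S^*\Phi_{S\times S}(\cF\boxtimes\cG_j)\bigr)\\
&\cong\RGc\bigl(S,\cF\otimes\Phi_S(\cG_j)\bigr).
\end{align*}
Since $\Phi_S(\cG_j)=\cK_M|_S$, Proposition \ref{prop:kernel} finishes the proof.
\end{proof}

\subsection{Genus zero}

\begin{proposition}\label{prop:genuszero}
If $g=0$, then $\Phi$ has a unique kernel, and this kernel is constructible. No condition on weights is needed.
\end{proposition}
\begin{proof}
All Higgs fields in genus zero are nilpotent, so $\bD_\Nilp(B)=\bD(B)$. By \cite[Theorem 3.2.2]{AGKRRV} the pairing $\RGc(B,-\otimes-)$ makes this category self-dual, so a kernel $\cK$ exists. Quasi-compact opens of $B$ have finitely many points. It is therefore enough to show that each stalk $\cK_b=\Phi(b_!\bu)$ is perfect. Uniqueness then follows from Proposition \ref{prop:kernel}. By Lemma \ref{lem:finite} with $S=\pt$, it suffices to show that $\pi_!\pi^\varphi b_!\bu$ has only finitely many nonzero stalks.

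Every point of $B$ is a bundle $\cE_\kappa$ induced from $\cO(1)$ by a cocharacter $\kappa$ of a fixed maximal torus. Suppose that the stalks at $\cE_{\kappa_i}$ are nonzero, where $\|\kappa_i\|\to\infty$. We may assume that $\kappa_i/\|\kappa_i\|$ converges to some $\kappa_\infty$. Embed $M$ in a representation $V$ of $G\times\Gm$, and let $\Xi$ be the finite set of roots of $G$ and weights of the maximal torus in $V$. Choose a cocharacter $\nu$ with $(\nu,\kappa_\infty)>0$ such that every $\xi\in\Xi$ has the same sign, possibly zero, on $\nu$ and on $\kappa_\infty$. Then $\xi(\kappa_i)\to\pm\infty$ whenever $\pm\xi(\nu)>0$, and $(\nu,\kappa_i)\to\infty$. For $\cE=\cE_{\kappa_i}$ with $i$ large we obtain the following.
\begin{enumerate}
\item The summand of negative $\nu$-weight in the vector bundle associated with $V$ has no sections. So $\nu(\Gm)\subset\Aut(\cE)$ contracts the fiber $X_\cE$ onto its fixed locus.
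\item $\rH^1(\Sigma,(\operatorname{Lie}U_\nu)_\cE)=0$. So, by \eqref{eq:bunattractor}, the attractor of a fixed point $z\in X_\cE$ is the quotient of $(X_\cE)_z^+$ by a unipotent group. Here $z$ is a graded point of degree zero.
\item By \eqref{eq:bounded}, the bundle $b$ has no $P_\nu$-reduction with $\deg_\nu=(\nu,\kappa_i)$.
\end{enumerate}
By (2), (3) and Proposition \ref{prop:vanishing}(2), $\RGc((X_\cE)_z^+,\pi^\varphi b_!\bu)=0$ for all fixed $z$. By (1) the stalk at $\cE$ vanishes, which is a contradiction.
\end{proof}

\subsection{Counterexamples}

\begin{example}\label{ex:nokernel}
Let $G=\Gm^k$, and let $M\subset\T^*G$ be the complement of the zero section, with weight $2$ on the fibers. We have $\Bun_G^{\T^*G}=\T^*[-1](\pt/\Bun_G)$, with classical truncation $\rH^0(\Sigma,K_\Sigma)^k$. Its open part $X=\Bun_G^M$ consists of the $k$-tuples of forms without a common zero, and we give it the restricted orientation. It is nonempty for $k=1$ and $g=1$, where $M$ is affine. It is also nonempty for $k=2$ and $g\geq1$, where $M$ is quasi-affine and $\C[M]$ has nonnegative weights.

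Let $i\colon\B G\to\Bun_G$ be the closed substack of trivial bundles. If $b$ is nontrivial, then $b_!\bu$ vanishes near $\B G$, so $\Phi(b_!\bu)=0$. A kernel would therefore be supported on $\B G$, which would force $\Phi(\bu)\cong\Phi(i_*\bu)$. But $\Phi(\bu)=0$ by Theorem \ref{thm:pp}(5), while Theorem \ref{thm:pp}(4) shows that $\Phi(i_*\bu)$ is a shift of $\RGc(X,\bu)\neq0$. So $\Phi$ has no kernel, even an ind-constructible one.
\end{example}

\section{Composition of period sheaves}\label{sect:composition}

In this section we prove Theorem \ref{main:B}. The main point is restriction to a subgroup.

\subsection{Restriction}

\begin{proposition}\label{prop:restriction}
Let $g\geq2$, let $H\subset G$ be a connected reductive subgroup, and let $q\colon B'=\Bun_H\to B=\Bun_G$ be the induced map. For an oriented affine Hamiltonian $G$-variety $M$, the kernel $\cK'$ of $M$ as an $H$-variety is $q^*\cK_M$.
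\end{proposition}
\begin{proof}
The fibration $\Bun_H^M\to B'$ is the base change of $\pi\colon X\to B$. Denote its functionals by $\Phi'_S$. Let $j\colon S\to B'$ be a quasi-compact open, and put $\cG=(\id,j)_!\bu$. By Theorem \ref{thm:existence} and Proposition \ref{prop:families}(2),
\[\cK'|_S\cong\Phi'_S(\cG),\qquad(q^*\cK_M)|_S\cong\Phi_S(q_!\cG).\]
By Lemma \ref{lem:glue} it suffices to identify these two complexes.

We first compactify $q$. Embed the affine variety $G/H$ as a closed orbit in a representation $V$ of $G$, and let $\Gm$ act trivially on $V$. Then $B'$ is closed in $E=\Bun_G^V$. Let $\overline E$ classify a bundle $\cE$ with a line $[v:a]$ in $\rH^0(\Sigma,V_\cE)\oplus\C$. Thus $E=\{a\neq0\}$, and we put $\partial E=\{a=0\}$. Factor $q$ as the immersion $k\colon B'\to\overline E$ followed by $c\colon\overline E\to B$. Over a quasi-compact open of $B$, the stack $\overline E$ is closed in a projective bundle. Hence the base change $\bar\pi\colon X\times_B\overline E\to\overline E$ is a graded fibration. Put $\cH=\bar\pi_S^\varphi k_!\cG$. Theorem \ref{thm:pp}(2) and \eqref{eq:mate} give
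\[\pi_S^\varphi q_!\cG\cong c_!\cH\]
over each quasi-compact open of $B$, and hence globally by Lemma \ref{lem:glue}. Thus $\Phi_S(q_!\cG)\cong\pr_{S,!}\cH$. By Theorem \ref{thm:pp}(2), the open part $X\times_BE$ contributes $\Phi'_S(\cG)$. It remains to prove that for every point $s$
\begin{equation}\label{eq:boundary}
\RGc\bigl(\{s\}\times(X\times_B\partial E),\cH\bigr)=0.
\end{equation}
For this we may replace $S$ by a smooth affine chart.

Since $g\geq2$, Proposition \ref{prop:strata} applies to $X\times_BE=\Bun_G^{M\times V}$. Its strata are invariant under scaling of $V$, so they induce a well-ordered stratification of $X\times_B\partial E$. Let $V^w$ denote the $\nu$-weight spaces. Up to a universal homeomorphism, the stratum of index $\alpha=(\lambda,\delta)$ classifies pairs $(x,[v])$ with $r(x,v)\in Z_\alpha$, where $x\in\Bun_{P_\nu}^{M^{\lambda,+}}$ and $v$ is a nonzero section of the bundle associated with $V^{\geq0}$.

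Divide this stratum into finitely many locally closed pieces according to the largest $w\geq0$ such that $v$ lies in $V^{\geq w}$. Let $\bar v\neq0$ be the resulting section of $V^w$. Then $z=(r(x),[\bar v:0])$ is a graded point of $X\times_B\overline E$ of positive degree. Its attractor consists of the pairs $(x',[v':a])$ such that $x'\in A_{r(x)}$, the section $(v',a)$ lies in weights $\geq w$, and its part of weight $w$ spans the line $[\bar v:0]$. The summand $\C$ has weight $0\leq w$, so these conditions force $a=0$. For the same reason the attractor of $\bar\pi(z)$ maps to $\partial E$, where $k_!\cG$ vanishes. By Proposition \ref{prop:vanishing}(1), $\RGc(\{s\}\times A_z,\cH)=0$.

Finally, $r(x,v)$ equals $(r(x),\bar v)$ if $w=0$ and $(r(x),0)$ if $w>0$. So the condition $r(x,v)\in Z_\alpha$ depends only on $z$, and the fibers of $(x,[v])\mapsto z$ on each piece are entire attractors. This proves \eqref{eq:boundary}.
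\end{proof}

\subsection{Hamiltonian reduction}

Let $M$ be a Hamiltonian $G\times H$-variety with $H$-moment map $\mu_H$, and let $M\red H=[\mu_H^{-1}(0)/H]$ be the derived reduction. It is the Lagrangian intersection of $[M/H]$ with the zero section of $[\fh^*/H]$. Transgression preserves Lagrangian intersections and cotangent bundles (see \cite{CS} and \cite[Sections 5.1 and 5.4]{KKPS2}). Therefore $\Bun_G^{M\red H}$ is the symplectic pushforward of $\Bun_{G\times H}^M$ along $p\colon\Bun_{G\times H}\to\Bun_G$, and we orient it accordingly. If $M$ is affine and $H$ acts freely on $\mu_H^{-1}(0)$, then $M\red H$ is an affine Hamiltonian $G$-variety.

\begin{proof}[Proof of Theorem \ref{main:B}]
Part (1) follows from the formula in Theorem \ref{thm:existence}, Theorem \ref{thm:pp}(3) and the K\"unneth formula. Part (2) is Proposition \ref{prop:restriction}. For (3), the map $p$ is smooth of relative dimension $d_H$, so Theorem \ref{thm:pp}(4) gives
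\[\Phi_{M\red H}(\cF)\cong\Phi_M(p^*\cF)[d_H]\cong\RGc(\Bun_G,p_!\cK_M[d_H]\otimes\cF).\]
For the last assertion, restrict $M_1\times M_2$ to $G_1\times G_2\times G_3$ and reduce by $G_2$. By (1)--(3) the kernel of the result is
\[\pr_{13,!}(\pr_{12}^*\cK_{M_1}\otimes\pr_{23}^*\cK_{M_2})[d_{G_2}].\]
Base change and the projection formula identify the corresponding functor with $\Ind_{M_2}\circ\Ind_{M_1}$.
\end{proof}

\begin{example}\label{ex:nocomposition}
Let $g\geq1$, $G_1=G_3=\pt$, $G_2=\Gm$ and $M_1=M_2=\T^*\Gm$. The reduction is $\T^*\Gm$, and its induction functor sends $\bu$ to a shift of $\RGc(\Gm,\bu)$. On the other hand, $\ind_{M_2}\ind_{M_1}(\bu)$ is a shift of the stalk of $\cG=\ind_{M_1}(\bu)$ at the trivial bundle. The complex $\cG$ has ind-lisse cohomology, and by definition it pairs nontrivially with every rank one local system on the degree zero component. If its stalk were finite-dimensional, then on this component $\cG$ would be a finite extension of shifted rank one local systems. It would then pair nontrivially with only finitely many of them. So the functors $\ind_M$ do not compose.
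\end{example}

\section{Comparison with known period sheaves}

In this section we prove Theorem \ref{main:C}. The genus is arbitrary.

\subsection{Whittaker inductions}\label{sect:whittaker}

We fix the following data:
\begin{itemize}
\item a cocharacter $h$ of $G$, with grading $\g=\bigoplus\g_i$, and a reductive subgroup $H$ commuting with $h$;
\item a unipotent subgroup $U$ normalized by $H$, with $\g_{\geq2}\subset\fu\subset\g_{\geq1}$;
\item an $H$-invariant character $\psi\colon U\to\Ga$ of $h$-weight $2$, and a representation $V$ of $H$.
\end{itemize}
Let $Q=G\times^{HU}V$, with the $\Gm$-action $t\cdot[\gamma,v]=[\gamma h(t)^{-1},tv]$, and assume that $Q$ is quasi-affine. Let $M$ be the cotangent bundle of $Q$ twisted by $\psi$.

A hyperspherical variety with a distinguished polarization has this form \cite[Section 3.7]{BZSV}, with $h$ coming from an $\SL_2$ which commutes with $H$. In that case a multiple of $h^*$ is trivial on $H$. So $Q$ is affine over the orbit of a highest weight vector, and is quasi-affine.

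Put $B=\Bun_G$ and $Y=\Bun_G^Q$, and let $p\colon Y\to B$ be the projection. It is schematic and of finite type. The character $\psi$ gives a function $f\colon Y\to\rH^1(\Sigma,K_\Sigma)=\bA^1$ of weight $2$. As in \cite[Sections 5.4 and 5.5]{KKPS2}, transgression identifies $\Bun_G^M$ with $\R\Crit_{Y/B}(f)$, and this provides its canonical orientation. Let
\[\bar p\colon[Y/\Gm]\to B,\qquad\bar f\colon[Y/\Gm]\to[\bA^1/_2\Gm]\]
be the induced maps, and let $\exp_2$ be the exponential sheaf of \cite[Section 3.2]{KKPS2}. With the normalization of \cite{KKPS2}, the period sheaf of \cite[Section 10]{BZSV} is
\[\cP_{Q,\psi}=\bar p_!(\bar f^*\exp_2[\dim Y]),\]
where $\dim Y$ is the virtual dimension. Its cohomology sheaves are constructible. It is locally bounded because, up to the shift, its stalk at $b$ is $\RGc(Y_b\cap\{\Re f\geq0\},\bu)$.

\begin{theorem}\label{thm:whittaker}
The complex $\cP_{Q,\psi}[-d_G]$ is the unique kernel of $\Phi_M$.
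\end{theorem}
\begin{proof}
The $\Gm$-action contracts $[Q/G]=[V/HU]$ onto $\B H$. By \eqref{eq:attractor} for $\lambda=(h,1)$, this contraction is a component of $[Q/G]^+\to[Q/G]^0$. So there is a contraction $r\colon Y\to\Bun_H$ of finite type whose fibers are attractors of graded points of degree $1$. Let $\tau\colon\Bun_G^M\to Y$ be the projection. Fix a quasi-compact open $O\subset\Bun_H$ and put $Y_O=r^{-1}(O)$. We first construct an isomorphism over $O$, natural in $\cF\in\Dbc(B)$:
\begin{equation}\label{eq:unfold}
r_!\tau_!\pi^\varphi\cF\cong r_!\bigl(\phi_fp^*\cF[\dim(Y/B)]\bigr).
\end{equation}

For an effective divisor $D$, let $E$ classify a $G$-bundle on $\Sigma$ with a twisted section of $Q$ over $D$. The map $q\colon E\to B$ is smooth and quasi-affine. Embed $Q$ as a locally closed subvariety of a representation. For $D$ large, the associated vector bundles have no nonzero sections vanishing on $D$ over a quasi-compact open containing $p(Y_O)$. Then the restriction map $i\colon Y_O\to E$ is an immersion. It is quasi-smooth, and its normal space at a section $y$ is $\rH^1(\Sigma,y^*\T_Q(-D))$. Replace $E$ by an invariant quasi-compact open in which $Y_O$ is closed, and let $j$ be the inclusion of the complement.

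Let $\pi'\colon C=\R\Crit_{Y_O/E}(f)\to E$. This is the symplectic pushforward along $i$ of the identity of $Y_O$ with the structure given by $f$. Its pushforward along $q$ is the part of $\Bun_G^M$ over $O$. The projection $\tau'\colon C\to Y_O$ is a torsor under the conormal bundle. The two halves of Theorem \ref{thm:pp}(4) give, on $Y_O$,
\[\tau_!\pi^\varphi\cF\cong\tau'_!\pi'^\varphi q^\dag\cF,\qquad\tau'_!\pi'^\varphi i_*i^*q^\dag\cF\cong\phi_fp^*\cF[\dim(Y/B)].\]
To obtain \eqref{eq:unfold} it remains to prove that $r_!\tau'_!\pi'^\varphi\cG=0$ for $\cG=j_!j^*q^\dag\cF$.

Let $z\in O$. Write $E=[T/\GL_k]$, where $T$ is smooth with an action of $\GL_k\times\Gm$. Represent $z$ by a point of $T$ fixed by a cocharacter of degree $1$. The weights of this cocharacter on the normal space $N$ at $z$ occur among the weights of $(h,1)$ on $V\oplus\g/(\fh+\fu)$. Since $\g_{\geq2}\subset\fu$, they are at most $1$.

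On an invariant affine neighborhood $T'$ of $z$, the pullback of $Y_O$ is the derived zero locus of an equivariant map $\sigma\colon T'\to N$, and $f$ extends to a function $\tilde f$ of weight $2$. As in \cite[Sections 4.2 and 5.5]{KKPS2}, a critical chart for $C$ over $T'$ is given by
\[T'\times N^\vee,\qquad W(t,\eta)=\tilde f(t)+\langle\eta,\sigma(t)\rangle.\]
Give the dual of the weight $w$ part of $N$ the weight $2-w>0$. Then $W$ has weight $2$, and the attracting set of $(z,0)$ is $T'^+_z\times N^\vee$. By \eqref{eq:attractor}, Theorem \ref{thm:pp}(1) and Lemma \ref{lem:hyperbolic}(2), the stalk of $r_!\tau'_!\pi'^\varphi\cG$ at $z$ is a shift of
\[\RGc\bigl((T'^+_z\times N^\vee)\cap\{\Re W\geq0\},\cG\bigr).\]
Push forward to $T'^+_z$. Where $\sigma=0$, the complex $\cG$ vanishes. Where $\sigma\neq0$, the fiber is a closed half-space, which has no compactly supported cohomology. This proves \eqref{eq:unfold}.

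Let $\bar r\colon[Y_O/\Gm]\to O$ be induced by $r$. Since the action is contracting, we have
\[r_!\phi_fp^*\cF\cong\bar r_!(\bar p^*\cF\otimes\bar f^*\exp_2).\]
For schemes this is proved in \cite[Section 3.2]{KKPS2}. The proof uses only base change and the contraction principle, which holds for stacks \cite[Section 3.1]{KKPS2}.

Now let $S\subset B$ be a quasi-compact open, and let $\cF$ be extended by zero from $S$. Choose $O$ with $p^{-1}(S)\subset Y_O$. Applying \eqref{eq:unfold} and the last isomorphism to larger opens shows that $r_!\tau_!\pi^\varphi\cF$ has zero stalks outside $O$. Applying them to $O$ then gives, naturally in such $\cF$,
\[\Phi_M(\cF)\cong\RGc\bigl([Y/\Gm],\bar p^*\cF\otimes\bar f^*\exp_2[\dim(Y/B)]\bigr)\cong\RGc(B,\cP_{Q,\psi}[-d_G]\otimes\cF).\]
We conclude by Proposition \ref{prop:kernel}.
\end{proof}

\begin{example}
Theorem \ref{main:B}(2) fails in genus zero. For the Whittaker space of $\SL_2$, the stack $Y=\bA^1$ classifies extensions of $\cO(1)$ by $\cO(-1)$. The nonsplit ones are trivial bundles, so the stalk of $\cK_M$ at the trivial bundle is a shift of $\RGc(\SL_2,\bu)$. But $\Bun_G^M$ lies over $\cO(1)\oplus\cO(-1)$, so the kernel for the trivial subgroup is zero.
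\end{example}

\subsection{Symplectic representations}

Let $M$ be a symplectic vector space with the scaling action of $\Gm$. For an $\Sp(M)$-bundle $\cE$ put $\cM=M_\cE\otimes K_\Sigma^{1/2}$. Let $\widetilde B$ be the gerbe of square roots of the line bundle $\cA=\det\R\Gamma(\Sigma,\cM)$ on $\Bun_{\Sp(M)}$. It is smooth of dimension $d=d_{\Sp(M)}$ and is locally a quotient.

Let $B_i\subset\widetilde B$ be the reduced locus where $\dim\rH^0(\Sigma,\cM)=i$. On $B_i$, Serre duality gives a second square root $\det\rH^0(\Sigma,\cM)$ of $\cA$. The two square roots differ by a $\mu_2$-torsor, and we denote the associated sign local system by $\cL_i$. In the present sheaf theory, the definition of the \defterm{theta sheaf} in \cite{Lys} reads
\[\Theta=\mathrm{IC}(B_0,\cL_0)\oplus\mathrm{IC}(B_1,\cL_1).\]

Let $\pi\colon X\to\widetilde B$ be the base change of $\Bun_{\Sp(M)}^M$. Since $K_{X/\widetilde B}=\pi^*\cA^{-1}$, it has a tautological orientation. Suppose that $G$ acts linearly and symplectically on $M$. Scaling contracts $\Bun_G^M$ onto the zero section, so every orientation of $\Bun_G^M$ is pulled back from the tautological one along a lift $\rho\colon\Bun_G\to\widetilde B$.

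\begin{theorem}\label{thm:theta}
We have $\pi_!\pi^\varphi\bu[d]\cong\Theta$ and $\cP_M\cong\rho^*\Theta[d_G-d]$.
\end{theorem}
\begin{proof}
Let $\pi'$ be the base change of $\pi$ to an affine scheme $S$ of finite type. Its fiber over $s$ is the attractor of the degree $1$ point $(s,0)$, and the attractor of $s$ is $\{s\}$. By Proposition \ref{prop:vanishing}(1), $(\pi'_!\pi'^\varphi\cF)_s=0$ whenever $\cF_s=0$. As in Proposition \ref{prop:families}(2), it follows that over arbitrary bases the functors $\pi'_!\pi'^\varphi$ commute with pullback along closed immersions and smooth morphisms.

Now let $S\subset\Bun_G$ be a quasi-compact open. Using \eqref{eq:factor}, apply this compatibility to $(\id,\rho)\colon S\to S\times\widetilde B$ and the complex $\cF\boxtimes\bu$. Together with Theorem \ref{thm:pp}(3), it gives
\[\pi'_!\pi'^\varphi\cF\cong\cF\otimes\rho^*\pi_!\pi^\varphi\bu\qquad(\cF\in\Dbc(S)).\]
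The vanishing of stalks also shows that $\pi'_!\pi'^\varphi$ commutes with extension by zero. By Proposition \ref{prop:kernel}, $\cK_M\cong\rho^*\pi_!\pi^\varphi\bu$. It remains to identify $\cG=\pi_!\pi^\varphi\bu[d]$.

The moment map sends a section $m$ of $\cM$ to a nonzero multiple of $m^2\in\rH^0(\Sigma,\Sym^2\cM)$. By Theorem \ref{thm:pp}(5), $\pi^\varphi\bu$ is supported on the zero section. Hence $\cG$ is perverse. By Theorem \ref{thm:pp}(1) it is locally Verdier self-dual.

Over $B_i$ the classical truncation of $X$ is the vector bundle $\rH^0(\Sigma,\cM)$. Its d-critical structure is a function which is constant on the fibers and has weight $2$, so it is zero. The orientation of this chart is $\det\rH^0(\Sigma,\cM)^{-1}$, because the symplectic pairing is Serre duality. The first paragraph and Theorem \ref{thm:pp}(1) now give
\begin{equation}\label{eq:thetastalk}
\cG|_{B_i}\cong\cL_i[d-i].
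\end{equation}

A deformation of $\cE$ tangent to $B_i$ induces the zero map $\rH^0(\Sigma,\cM)\to\rH^1(\Sigma,\cM)$. By Serre duality it annihilates the image of
\[\Sym^2\rH^0(\Sigma,\cM)\longrightarrow\rH^0(\Sigma,\Sym^2\cM).\]
A product of two nonzero sections is nonzero. By Hopf's lemma on bilinear maps, this image therefore has dimension at least $2i-1$ for $i\geq1$. Thus $B_i$ has codimension greater than $i$ for $i\geq2$. By \eqref{eq:thetastalk}, $\cG$ has no nonzero perverse quotient supported on $\bigcup_{i\geq2}B_i$. By local self-duality it has no such subobject either. So $\cG$ is the intermediate extension of its restriction to $B_0\cup B_1$.

For $i=1$ the same computation shows that the canonical section of $\cA^{-1}$ has nonzero differential along $B_1$. Hence $B_1$ is a smooth divisor in $B_0\cup B_1$, and $\cL_0$ has monodromy $-1$ around it. Thus $j_!\cL_0=j_*\cL_0$ for $j\colon B_0\to B_0\cup B_1$, and the triangle
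\[j_!\cL_0[d]\longrightarrow\cG|_{B_0\cup B_1}\longrightarrow\cL_1[d-1]\]
given by \eqref{eq:thetastalk} splits. Taking intermediate extensions gives $\cG\cong\Theta$.
\end{proof}

\end{document}
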